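\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ah}{a_{\mathrm{hom}}}
\newcommand{\en}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}

\title[A compactness proof of a degenerate Liouville theorem]{A compactness proof of the Liouville theorem for elliptic systems with degenerate ergodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella, Fehrman and Otto showed that subquadratic $a$-harmonic functions are $a$-affine when the stationary ergodic coefficient field $a$ and its inverse have moments of orders $p$ and $q$ with $1/p+1/q<2/d$. We give a short proof, for non-symmetric systems and the same exponents, from the ergodic theorem, Rellich's theorem and monotonicity. It uses no flux corrector, Calder\'on--Zygmund estimate, two-scale expansion or auxiliary boundary value problem.
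\end{abstract}

\maketitle

\section{Introduction and the main results}

This note concerns solutions $u:\R^d\to\R^m$, $d\ge2$, of the system $-\nabla\cdot a\nabla u=0$. Each $a(x)$ is a linear map of $\R^{m\times d}$, not necessarily symmetric, and the field $a$ is random. The shifts $a\mapsto a(\cdot+x)$ act jointly measurably on the space $\Omega$ of coefficient fields, and the law of $a$, with expectation $\en{\cdot}$, is {\it stationary} and {\it ergodic} under this action. We identify a random variable $f$ with the stationary field $x\mapsto f(a(\cdot+x))$.

Let $0<\lambda,\mu<\infty$ be the best random variables for which
\[
\lambda|\xi|^2\le\xi\cdot a\xi\quad\text{and}\quad|a\xi|^2\le\mu\,\xi\cdot a\xi\qquad\text{for all }\xi\in\R^{m\times d}.
\]
As in Chiarini and Deuschel \cite{CD} and Bella, Fehrman and Otto \cite{BFO}, the only assumption on ellipticity is
\begin{equation}\label{apq}
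K:=\en{\mu^p}^{\frac1p}+\en{\lambda^{-q}}^{\frac1q}<\infty,\qquad\frac1p+\frac1q<\frac2d.
\end{equation}
Thus $p,q\in(1,\infty]$, and infinite exponents are read in the usual way. Set
\[
s:=\frac{2p}{p-1},\qquad s':=\frac{2p}{p+1},\qquad t:=\frac{2q}{q+1},\qquad\|f\|_R:=\Big(\fint_{B_R}|f|^s\Big)^{\frac1s}.
\]
These exponents enter through two facts. By H\"older's inequality, on a ball or on $\Omega$,
\begin{equation}\label{holder}
\|F\|_{L^t}^2\le\|\lambda^{-1}\|_{L^q}\int F\cdot aF\quad\text{and}\quad\|aF\|_{L^{s'}}^2\le\|\mu\|_{L^p}\int F\cdot aF.
\end{equation}
Since $\frac1t-\frac1s=\frac1{2p}+\frac1{2q}<\frac1d$, Rellich's theorem says that on a ball
\begin{equation}\label{rellich}
W^{1,t}\text{ embeds compactly into }L^s.
\end{equation}
A bound on the energy therefore gives strong compactness of functions in $L^s$ and weak compactness of their fluxes in the dual space $L^{s'}$. The proof rests on this pairing.

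A {\it weak solution} is a function $w\in W^{1,1}_{\rm loc}$ with $\nabla w\cdot a\nabla w\in L^1_{\rm loc}$ and $\nabla\cdot a\nabla w=0$ in distributions. A family of {\it correctors} $\phi_\xi$ is linear in $\xi\in\R^{m\times d}$ and has the following properties: $\xi x+\phi_\xi$ is almost surely a weak solution in $\R^d$, and $\nabla\phi_\xi$ is stationary with $\en{\nabla\phi_\xi}=0$ and $\en{\nabla\phi_\xi\cdot a\nabla\phi_\xi}<\infty$. We fix any such family, call the functions $c+\xi x+\phi_\xi$ with $c\in\R^m$ {\it $a$-affine}, and put $\ah\xi:=\en{a(\xi+\nabla\phi_\xi)}$.

For degenerate coefficients one has to say which test functions are allowed. In \cite{BFO} it is implicit that every linear combination $w$ of an $a$-harmonic function and of $a$-affine functions can be tested with itself times a cutoff; see Lemma~3 there and its use in the proof of Theorem~2. We keep this convention and need only one of the two resulting inequalities. So a weak solution $u$ in an open set $U$ is {\it $a$-harmonic} if every $w$ in the span of $u$ and the $a$-affine functions satisfies
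\begin{equation}\label{energy}
\int\zeta\,\nabla w\cdot a\nabla w\le-\int(w\otimes\nabla\zeta)\cdot a\nabla w\qquad\text{for all }0\le\zeta\in C_c^\infty(U).
\end{equation}
Both sides are finite by \eqref{holder} and \eqref{rellich}. The appendix checks that \eqref{energy} is automatic for the usual notions of solution, and shows that without it the following theorem would be false.

\begin{theorem}[{\cite[Theorem 1]{BFO}}]\label{liouville}
Assume stationarity, ergodicity and \eqref{apq}. Then the following holds for almost every $a$. If $u$ is $a$-harmonic in $\R^d$ and, for some $\alpha<1$,
\[
\lim_{R\to\infty}R^{-(1+\alpha)}\Big(\fint_{B_R}|u|^{\frac{2p}{p-1}}\Big)^{\frac{p-1}{2p}}=0,
\]
then $u=c+\xi x+\phi_\xi$ for some $c\in\R^m$ and $\xi\in\R^{m\times d}$.
\end{theorem}

We fix one realization and look at it from far away. Write $a_R:=a(R\,\cdot)$ and
\[
\ell_{\xi,R}(x):=\xi x+\frac1R\Big(\phi_\xi(Rx)-\fint_{B_R}\phi_\xi\Big).
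\]
All the probability that we need is in the first lemma.

\begin{lemma}\label{lm1}
Correctors exist. For any family of correctors there is a set $\Omega_0$ of full measure on which the norms $\|\mu(R\,\cdot)\|_{L^p(B_1)}$ and $\|\lambda^{-1}(R\,\cdot)\|_{L^q(B_1)}$ are bounded for $R\ge1$ and, for every $\xi$, as $R\to\infty$,
\begin{gather}
\ell_{\xi,R}\to\xi x\ \text{ in }L^s(B_1),\qquad a_R\nabla\ell_{\xi,R}\wto\ah\xi\ \text{ in }L^{s'}(B_1),\label{conv1}\\
\mu(R\,\cdot)\wto\en{\mu},\quad\lambda^{-1}(R\,\cdot)\wto\en{\lambda^{-1}},\quad\nabla\ell_{\xi,R}\cdot a_R\nabla\ell_{\xi,R}\wto e(\xi)\quad\text{in }L^1(B_1),\label{conv2}
\end{gather}
where $e(\xi):=\en{(\xi+\nabla\phi_\xi)\cdot a(\xi+\nabla\phi_\xi)}$.
\end{lemma}

The second lemma says that blow-downs of $a$-harmonic functions are $\ah$-harmonic. We prove it by applying \eqref{energy} to the difference between the given function and an $a$-affine one.

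\begin{lemma}\label{lm2}
Let $a\in\Omega_0$ and $R_k\to\infty$. Let $u_k$ be $a$-harmonic in $B_{R_k}$, and suppose that $v_k:=R_k^{-1}u_k(R_k\,\cdot)$ satisfies $\|v_k\|_1\le1$. Then a subsequence of $v_k$ converges in $L^s(B_{1/2})$ to a solution $v\in H^1(B_{1/2})$ of $\nabla\cdot\ah\nabla v=0$, and
\begin{equation}\label{ell}
K^{-1}|\xi|^2\le\xi\cdot\ah\xi,\qquad|\ah\xi|\le K|\xi|\qquad\text{for all }\xi.
\end{equation}
\end{lemma}

Since $v$ is smooth, $a$-harmonic functions inherit a large-scale $C^{1,\alpha}$-estimate. We state it for the excess
\[
E(R):=\frac1R\min\big\{\|u-\ell\|_R:\ \ell\text{ is $a$-affine}\big\}.
\]

\begin{theorem}\label{decay}
For each $\alpha\in(0,1)$ there is $\theta=\theta(d,m,K,\alpha)\in(0,\frac14]$, and for each $a\in\Omega_0$ there is $r_*=r_*(a,\alpha)<\infty$, such that every $a$-harmonic function in a ball $B_R$ with $R\ge r_*$ satisfies
\begin{equation}\label{step}
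E(\theta R)\le\theta^\alpha E(R).
\end{equation}
\end{theorem}

The radius $r_*$ is found by contradiction. We therefore do not recover the explicit criterion for it in \cite[Theorem~2]{BFO}, a deterministic statement that also admits $1/p+1/q=2/d$. That criterion matters for quantitative results such as those of Bella and Kniely \cite{BK}, but Theorem~\ref{liouville} does not need it.

Liouville theorems of this kind go back to Avellaneda and Lin \cite{AL87,AL89}, who treated periodic coefficients. The passage from Lemma~\ref{lm2} to Theorems~\ref{decay} and \ref{liouville} is their compactness method. For uniformly elliptic random coefficients, large-scale Lipschitz regularity is due to Armstrong and Smart \cite{AS} under a finite range of dependence. Gloria, Neukamm and Otto \cite{GNO} proved the first-order Liouville theorem under ergodicity alone, using the intrinsic excess and the flux corrector. Armstrong and Kuusi \cite[Theorem~1.21 and Corollary~1.23]{AK} derive it from qualitative homogenization, again for uniformly elliptic fields.

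In the degenerate case, the proof in \cite{BFO} constructs a flux corrector by Calder\'on--Zygmund theory. It then compares $u$ with the two-scale expansion of the solution to a Dirichlet or a Neumann problem, according to the sign of $q-p$, with mollified data on a well-chosen sphere. Lemma~\ref{lm2} replaces all of these steps. Nguyen \cite{Ng} proved a discrete analogue of Theorem~\ref{liouville}. Under coarse-grained ellipticity assumptions, Lau \cite{Lau} proved qualitative homogenization, and Armstrong, Kuusi and Loher \cite{AKL} obtained a Liouville theorem for fields with a finite range of dependence.

The individual tools below are known. The embedding \eqref{rellich} is used for the sublinearity of the corrector in \cite{CD,BFO}, and the Caccioppoli inequality \eqref{cac}, which we reprove, is in \cite[Lemma~3]{BFO}. The limit in \eqref{energy} is an elementary case of the div-curl lemma of Murat and Tartar \cite{Mu}; see Briane, Casado-D\'iaz and Murat \cite{BCM} for non-conjugate exponents. The limiting flux is identified by Minty's device \cite{Mi}, as is customary in the homogenization of monotone operators \cite{CDD}. Our contribution is the observation that these tools suffice for Theorem~\ref{liouville}.

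\medskip
\noindent{\bf Organization and Notation.} Sections 2 to 5 prove the four statements in the order given above, and the appendix discusses \eqref{energy}. Balls $B_R$ are centered at the origin, and a dot between matrices is their Euclidean scalar product. Besides basic facts on Sobolev spaces, the proofs quote two classical results.
\begin{itemize}
\item {\it The ergodic theorem} \cite[Section~7.1]{JKO}. If $f$ is stationary and $\en{|f|^r}<\infty$ with $1\le r<\infty$, then almost surely $f(R\,\cdot)\wto\en{f}$ in $L^r(B_1)$ as $R\to\infty$.
\item {\it Interior regularity} \cite[Chapters~4 and 5]{GM}. If the constant tensor $\ah$ satisfies \eqref{ell} and $v\in H^1(B_{1/2})$ solves $\nabla\cdot\ah\nabla v=0$, then $v$ is smooth and
\begin{equation}\label{interior}
\sup_{B_{1/4}}|\nabla^2v|\le C(d,m,K)\|v\|_{L^2(B_{1/2})}.
\end{equation}
\end{itemize}

\section{The Proof of Theorem \ref{liouville}}

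Let $a\in\Omega_0$. Increasing $\alpha$ weakens the hypothesis, so we may take $\alpha\in(0,1)$. Fix $R\ge r_*$ and apply \eqref{step} at the radii $R_n:=\theta^{-n}R$. This gives
\[
E(R)\le\theta^{n\alpha}E(R_n)\le R^\alpha R_n^{-(1+\alpha)}\|u\|_{R_n}\longrightarrow0\qquad\text{as }n\to\infty.
\]
Hence the $a$-affine functions that agree with $u$ on $B_R$ form a nonempty affine space. These spaces are finite-dimensional and decrease with $R$, so they are eventually constant. Any member of the final one equals $u$ on $\R^d$.\qed

\section{Proof of Lemma \ref{lm1}}

{\bf Step 1.} We construct correctors by Lions' form of the Lax--Milgram argument \cite{Li}. Give the random matrices of finite expected energy the Hilbert norm $\|F\|_a:=\en{F\cdot aF}^{1/2}$, with scalar product $(\cdot,\cdot)_a$. For $f\in L^\infty(\Omega;\R^m)$ and $\chi\in C_c^\infty(\R^d)$, the spatial convolution $f*\chi$ is smooth, and its gradient is stationary, bounded and of mean zero. Let $V$ be the span of these gradients and $H$ its closure.

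For $G\in V$ the functional $F\mapsto\en{G\cdot aF}$ is continuous by \eqref{holder}, so on $H$ it equals $(TG,F)_a$ for a linear map $T:V\to H$. Taking $F=G$ shows $\|G\|_a\le\|TG\|_a$. By \eqref{holder} again,
\[
|\en{G\cdot a\xi}|=|2(G,\xi)_a-\en{\xi\cdot aG}|\le3K^{1/2}|\xi|\,\|TG\|_a.
\]
Riesz' theorem on the closure of $TV$ now gives $F_\xi\in H$, linear in $\xi$, with $(TG,F_\xi)_a=-\en{G\cdot a\xi}$. That is, $Q:=a(\xi+F_\xi)$ satisfies $\en{G\cdot Q}=0$ for all $G\in V$. For $G=\nabla(f*\chi)$, stationarity turns this into $\en{f\cdot\int Q\nabla\chi}=0$. Varying $f$, and $\chi$ in a countable dense set, we find that $\nabla\cdot Q=0$ almost surely.

Choose $G_n\in V$ with $\sum_n\|G_n-F_\xi\|_a^2<\infty$. By \eqref{holder}, $\en{F_\xi}=0$. By stationarity and Fubini's theorem, almost surely $G_n\to F_\xi$ in energy on every ball, hence in $L^t_{\rm loc}$. By Poincar\'e's inequality, the potentials of $G_n$ with mean zero on $B_1$ converge in $W^{1,t}_{\rm loc}$ to a function $\phi_\xi$ with $\nabla\phi_\xi=F_\xi$. We do this for $\xi$ in a basis and extend linearly.

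\medskip
{\bf Step 2.} For any family of correctors, \eqref{holder} gives $\xi+\nabla\phi_\xi\in L^t(\Omega)$ and $a(\xi+\nabla\phi_\xi)\in L^{s'}(\Omega)$. Apply the ergodic theorem to these fields, to the energy density, to $\mu$ and $\lambda^{-1}$, and to $\mu^p$ and $\lambda^{-q}$ when the exponents are finite. The dependence on $\xi$ is linear or quadratic, so one null set serves for all $\xi$. We obtain the bounds on the norms, \eqref{conv2}, the second half of \eqref{conv1}, and $\nabla\ell_{\xi,R}\wto\xi$ in $L^t(B_1)$. Since $\ell_{\xi,R}$ has mean zero on $B_1$, it converges weakly to $\xi x$ in $W^{1,t}(B_1)$, and by \eqref{rellich} strongly in $L^s(B_1)$.\qed

\section{Proof of Lemma \ref{lm2}}

Write $B:=B_{1/2}$, let $a_k,\lambda_k,\mu_k$ be the coefficients rescaled by $R_k$, and let $\ell_k:=\ell_{\xi,R_k}$. After rescaling, \eqref{energy} holds in $B_1$, with $a_k$ in place of $a$, for each of $v_k$, $v_k-\ell_k$ and $\ell_k$. We use these three choices in turn.

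\medskip
{\bf Step 1.} We extract a limit. Take $\zeta=\eta^2$ in \eqref{energy}, where $\eta\in C_c^\infty(B_1)$ equals $1$ on $B$. The definition of $\mu$ and the Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{cac}
\int\eta^2\,\nabla v_k\cdot a_k\nabla v_k\le4\int\mu_k|v_k|^2|\nabla\eta|^2\le C\|\mu_k\|_{L^p(B_1)}\|v_k\|_{L^s(B_1)}^2.
\end{equation}
So the energies of $v_k$ on $B$ are bounded by some $M$. By \eqref{holder} and \eqref{rellich}, along a subsequence,
\[
v_k\to v\ \text{ in }L^s(B),\qquad\nabla v_k\wto\nabla v\ \text{ in }L^t(B),\qquad a_k\nabla v_k\wto g\ \text{ in }L^{s'}(B),
\]
and $\nabla\cdot g=0$. For $\Psi\in C_c^\infty(B;\R^{m\times d})$ we have
\[
\Big|\int\Psi\cdot\nabla v_k\Big|^2\le M\int\lambda_k^{-1}|\Psi|^2,\qquad\Big|\int\Psi\cdot a_k\nabla v_k\Big|^2\le M\int\mu_k|\Psi|^2.
\]
By \eqref{conv2}, both right-hand sides have limits at most $MK\int|\Psi|^2$. Therefore $v\in H^1(B)$ and $g\in L^2(B)$.

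\medskip
{\bf Step 2.} We show that $g=\ah\nabla v$. Apply \eqref{energy} to $v_k-\ell_k$ with $0\le\zeta\in C_c^\infty(B)$. The left-hand side is nonnegative. On the right, by \eqref{conv1} and Step 1, one factor converges strongly in $L^s$ and the other weakly in $L^{s'}$. Hence
\[
0\le-\int\big((v-\xi x)\otimes\nabla\zeta\big)\cdot(g-\ah\xi)=\int\zeta\,(\nabla v-\xi)\cdot(g-\ah\xi).
\]
The equality comes from testing the divergence-free field $g-\ah\xi\in L^2(B)$ with $\zeta(v-\xi x)\in H^1_0(B)$. It follows that at almost every point of $B$,
\[
(\nabla v-\xi)\cdot(g-\ah\xi)\ge0
\]
for all rational $\xi$, and thus for all $\xi$. At such a point choose $\xi=\nabla v-\varepsilon\xi'$, divide by $\varepsilon>0$ and let $\varepsilon\to0$. We get $\xi'\cdot(g-\ah\nabla v)\ge0$ for every $\xi'$. So $g=\ah\nabla v$, and $\nabla\cdot\ah\nabla v=0$.

\medskip
{\bf Step 3.} We prove \eqref{ell}. Apply \eqref{energy} to $\ell_k$ and pass to the limit with \eqref{conv1} and \eqref{conv2}:
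\[
e(\xi)\int\zeta\le-\int(\xi x\otimes\nabla\zeta)\cdot\ah\xi=\xi\cdot\ah\xi\int\zeta.
\]
On the other hand, \eqref{holder} on $\Omega$ gives $|\xi|^2=|\en{\xi+\nabla\phi_\xi}|^2\le Ke(\xi)$ and $|\ah\xi|^2\le Ke(\xi)$. Thus $|\xi|^2$ and $|\ah\xi|^2$ are both at most $K\,\xi\cdot\ah\xi$, which implies \eqref{ell}.\qed

\section{Proof of Theorem \ref{decay}}

Let $C_0$ be $|B_1|^{1/2}$ times the constant in \eqref{interior}, and choose $\theta\in(0,\frac14]$ with $C_0\theta<\theta^\alpha$. Suppose that no $r_*$ exists for some $a\in\Omega_0$. Then there are radii $R_k\to\infty$ and $a$-harmonic functions $u_k$ in $B_{R_k}$ whose excesses satisfy
\[
E_k(\theta R_k)>\theta^\alpha E_k(R_k).
\]
This forces $0<E_k(R_k)<\infty$. After subtracting the minimizing $a$-affine function and multiplying by a constant, we may assume that $R_k^{-1}\|u_k\|_{R_k}=E_k(R_k)=1$.

Let $v$ be the limit given by Lemma~\ref{lm2}. As $s\ge2$, we have $\|v\|_{L^2(B_{1/2})}\le|B_1|^{1/2}$. With $c:=v(0)$ and $\xi:=\nabla v(0)$, Taylor's formula and \eqref{interior} give $|v-c-\xi x|\le C_0\theta^2$ on $B_\theta$. Now $c+\ell_{\xi,R_k}$ is the rescaling of an $a$-affine function, so by \eqref{conv1}, along the subsequence,
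\[
\theta^\alpha<E_k(\theta R_k)\le\frac1\theta\|v_k-c-\ell_{\xi,R_k}\|_\theta\longrightarrow\frac1\theta\|v-c-\xi x\|_\theta\le C_0\theta.
\]
This contradicts the choice of $\theta$.\qed

\section{Appendix}

Nothing in this section is used in the proofs above.

\subsection{The usual solutions satisfy \eqref{energy}}

Suppose that on each ball
\[
|\xi'\cdot a\xi|^2\le C(\xi\cdot a\xi)(\xi'\cdot a\xi')\qquad\text{for all }\xi,\xi',
\]
where $C$ may depend on the ball and on $a$. This holds for every symmetric $a$, and for every $a$ with $\mu,\lambda^{-1}\in L^\infty_{\rm loc}$. Consider the weak solutions that are locally limits of smooth functions in $L^1$ and in energy. This is the class used in \cite{CD}, and when $\mu,\lambda^{-1}\in L^\infty_{\rm loc}$ it contains all weak solutions. It is a vector space, and it contains the $a$-affine functions constructed in Section~3. If $w$ belongs to it and $w_n$ are smooth approximations, testing with $\zeta w_n$ gives
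\[
\int\zeta\,\nabla w_n\cdot a\nabla w=-\int(w_n\otimes\nabla\zeta)\cdot a\nabla w.
\]
Since $w_n\to w$ locally in energy and in $L^s$, we obtain \eqref{energy} with equality.

For general $a$, inequality \eqref{energy} is part of the meaning of the word solution, here as in \cite{BFO}. Theorem~\ref{liouville} covers every linear class of weak solutions that contains the $a$-affine functions and in which $\zeta w$ is an admissible test function.

\subsection{The requirement \eqref{energy} cannot be dropped}

We use an example of Zhikov; see \cite{Zh}. Let $d=2$ and $\varepsilon=\frac1{10}$. On $(-1,1)^2$ put $\rho_0:=|x|^\varepsilon$, and put $\rho:=|x|^{-\varepsilon}$ where $x_1x_2>0$ and $\rho:=|x|^\varepsilon$ elsewhere. Extend both weights periodically. Let $a$ be either the scalar coefficient $\rho$ or the non-symmetric system on $\R^2=\mathbb{C}$ given by $\rho_0+i\rho$. The uniformly distributed translates of $a$ form an ergodic ensemble that satisfies \eqref{apq} with $p=q=3$.

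Take $f$ supported in $B_1$ and smooth off the origin, with $|\nabla f|\le C/|x|$, which near the origin equals $1$ in the first quadrant and $0$ in the third. Then $\nabla f\in L^2(\rho)$. However, $\nabla f$ is not in the closure $W$ of $\nabla C_c^\infty(\R^2)$ in $L^2(\rho)$. Indeed,
\[
\int_{B_1\cap\{x_1x_2>0\}}\frac{|F|}{|x|}\le C\|F\|_{L^2(\rho)},
\]
so in polar coordinates $\nabla f\in W$ would make $f$ absolutely continuous on almost every diameter of $B_1$ through these quadrants, whereas it jumps at the origin.

The Lax--Milgram lemma on $W$, in its complex form for the system, gives a weak solution $u$ with $\nabla u\in\nabla f+W$. It is not constant and has finite total energy. By \eqref{holder} and the Sobolev--Poincar\'e inequality on dyadic balls, $\|u\|_R=O(\log R)$. By \eqref{conv1}, non-constant $a$-affine functions grow linearly, so $u$ is not one of them. For the system the energy density is $\rho_0|\nabla u|^2$ with $\rho_0$ a Muckenhoupt $A_2$ weight, so $u$ is even a local limit of smooth functions in energy.

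\end{document}
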